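# WEAK CLOSURES OF EXPONENTIAL FAMILIES

Claude

*Autonomous unpublished manuscript*

The weak closure of an exponential family with an $m$-dimensional convex set of canonical parameters is decomposed into exponential families. When the underlying measure and the parameter set are tame, for instance given by formulas in polynomials, exponentials and logarithms, the boundary components of dimension $k$ depend on at most $m-1-k$ parameters. This rests on a theorem for arbitrary tame statistical models: the weak closure is again a tame model, and the added part has smaller dimension. Without tameness, even for a smooth density, every probability measure on every proper exposed face can be a weak limit. The sets that occur over a facet are characterized.

**1. Introduction.** The limits of probability measures (p.m.'s) from an exponential family were studied by Barndorff-Nielsen [3] for finite supports, by Brown [4] for countable ones, and by Chentsov [5]. Csiszár and Matúš [8] found the variation closure of every family with a convex set of canonical parameters. Its members are obtained by restricting the underlying measure $\mu$ to the closure of a face of its convex core and tilting. For weak convergence they proved that a limit outside the full family lives on a proper exposed face of the convex support. They left the description of the weak closure open.

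Restriction cannot describe weak limits. If $\mu$ has a Lebesgue density, every proper face is a null set. The limits on a face then depend on how $\mu$ behaves near it, and on the relative rates at which the coordinates of the parameter diverge. A polynomial density on a cube can already produce a continuum of disjoint exponential families on one edge (Example 1).

This paper treats the problem from two sides. Theorem 2 gives the structure of the weak closure when $\mu$ is *tame*, that is, definable in a large o-minimal structure. The class contains all finite sums of point masses and of densities on curves, surfaces and solids that are given by formulas in polynomials, exponentials, logarithms and restricted analytic functions. Smoothness, steepness, nondegeneracy and compact support are not required. The boundary is a union of exponential families, with a sharp bound on the number of parameters needed to list those of each dimension.

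Theorem 3 shows that some such hypothesis is needed. The necessary condition of [8] is the exact answer for a suitable smooth density on any prescribed convex support. Over a facet, every closed set of p.m.'s that is invariant under tilting occurs.

The main step, Theorem 1, does not use the exponential form. It states that the class of tame statistical models is stable under weak closure, and that the closure of an $m$-parameter model adds a set of dimension at most $m-1$. It therefore also covers curved exponential families, finite mixtures, models with hidden variables, and Gibbs measures at low temperature.

The closest earlier results outside exponential families belong to Laplace's method. Hwang [13] found limits of Gibbs measures under nondegeneracy conditions, and expansions for analytic phases with one large parameter are given in [1]. Integrals of subanalytic functions with several parameters are described in [6, 7], but that theory does not admit the unrestricted factor $e^{\langle\vartheta,x\rangle}$. Here no integral is evaluated. All members of a model are represented as images of uniformly bounded densities on one cube, and theorems on Hausdorff limits of sets [11, 15] are applied to the graphs of the representing maps. The representation adapts Rosenlicht's asymptotic integration in Hardy fields of finite rank [19]; see also [14].

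## 2. Preliminaries.

2.1. *Exponential families.* The notation follows [8]. Let $\mu$ be a nonzero finite Borel measure on $\mathbb R^d$, with convex support $\mathrm{cs}(\mu)$. Let $\mathrm{lin}(\mu)$ be the linear space parallel to the affine hull of $\mathrm{cs}(\mu)$. The *tilt* $\mu^{[\vartheta]}$ is the p.m. proportional to $e^{\langle\vartheta,x\rangle}\mu(dx)$, when this measure is finite. Write $Q_\vartheta=\mu^{[\vartheta]}$, and let $\Theta$ be the set of $\vartheta\in\mathrm{lin}(\mu)$ for which it exists.

For $\Xi\subseteq\Theta$ put $\mathcal E_\Xi=\{Q_\vartheta:\vartheta\in\Xi\}$. The *full* family is $\mathcal E=\mathcal E_\Theta$. If $\Xi$ is convex, $\mathcal E_\Xi$ is *canonically convex*, and its *dimension* is that of $\Xi$.

Convergence of p.m.'s is weak convergence, and $\mathrm{cl}_w$ denotes the corresponding closure. The map $\kappa(x)=x/(1+\|x\|)$ sends $\mathbb R^d$ onto the open unit ball. Weak convergence is metrized by $\rho(P,Q)$, the Wasserstein distance of order one between the images of $P$ and $Q$ under $\kappa$.

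Two facts are taken from [8], Theorem 1 and Corollary 2.

(E1) If $Q_{\vartheta_i}\to P$ with $\vartheta_i\in\Theta$, then either $\vartheta_i\to\vartheta\in\Theta$ and $P=Q_\vartheta$, or $\|\vartheta_i\|\to\infty$ and $P$ is concentrated on a proper exposed face of $\mathrm{cs}(\mu)$. In the second case $P\notin\mathcal E$.

(E2) If $\Xi$ is convex, then $\mathcal E_{\mathrm{cl}(\Xi)\cap\Theta}\subseteq\mathrm{cl}_w(\mathcal E_\Xi)$.

LEMMA 1. *Suppose $Q_{\vartheta_i}\to P$, $Q_{\vartheta_i+\eta_i}\to P'$ and $\eta_i\to\eta$. Then $P'=P^{[\eta]}$, and $Q_{\vartheta_i+s\eta_i}\to P^{[s\eta]}$ for $0<s<1$.*

PROOF. Put $c_i=\int e^{\langle\eta_i,x\rangle}\,dQ_{\vartheta_i}$. For continuous $\psi$ with compact support,
$$c_i\int\psi\,dQ_{\vartheta_i+\eta_i}=\int\psi e^{\langle\eta_i,x\rangle}\,dQ_{\vartheta_i}\to\int\psi e^{\langle\eta,x\rangle}\,dP.$$
Taking $\psi\ge0$ with positive integral under both $P$ and $P'$ shows that $c_i$ has a finite positive limit. Hence $P'=P^{[\eta]}$.

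The functions $e^{s\langle\eta_i,x\rangle}$ have bounded moments of order $1/s>1$ under $Q_{\vartheta_i}$. By uniform integrability, $\int\psi e^{s\langle\eta_i,x\rangle}dQ_{\vartheta_i}\to\int\psi e^{s\langle\eta,x\rangle}dP$ for every bounded continuous $\psi$. □

2.2. *Boundary components.* Let $\vartheta_i\in\Xi$ and $\|\vartheta_i\|\to\infty$. The *limit family* of this sequence consists of the limits of all convergent sequences $Q_{\vartheta_i'}$ with $\vartheta_i'\in\Xi$ and $\vartheta_i'-\vartheta_i$ convergent. Passing to a subsequence can only enlarge it. A nonempty limit family that no subsequence enlarges is called a *boundary component* of $\mathcal E_\Xi$.

Sets $X_i$ in a metric space *converge* to $X$, in the sense of Kuratowski, if each point of $X$ is a limit of points $x_i\in X_i$, and all limits of such points along subsequences lie in $X$. In a separable space every sequence of sets has a convergent subsequence. For nonempty closed subsets of a compact space, this is convergence in the Hausdorff metric.

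2.3. *Tame sets.* Let $\mathbb R_{\rm an}$ be the real field with all restricted analytic functions. It is o-minimal, polynomially bounded with rational exponents, and has analytic cell decomposition. Let $\mathcal R$ be its Pfaffian closure, which is o-minimal by [20]. A set or map is *tame* if it is definable in $\mathcal R$, with real constants allowed. A family $(X_a)_{a\in A}$ is tame if $A$ and $\{(a,x):x\in X_a\}$ are tame.

Polynomials, $\exp$, $\ln$ and antiderivatives of continuous tame functions of one variable are tame. So is anything defined from tame objects by a first-order formula.

The basic facts of o-minimality [10] are used freely. Tame maps are piecewise $C^1$, bounded tame curves have limits, and choices from tame families can be made tamely. A tame set is Lebesgue null exactly when its interior is empty. Tame maps do not increase dimension, and $\dim(\mathrm{cl}(X)\setminus X)<\dim X$ for nonempty $X$. A tame additive subgroup of $\mathbb R^m$ is a linear subspace.

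Three further results are needed.

(T1) Every tame set is a finite union of coordinate projections of sets $S\cap W$ of the following kind. The set $S$ is definable in $\mathbb R_{\rm an}$. The set $W$ is a tame $C^1$ submanifold of a $C^2$ manifold $N$, and $T_zW=\Delta(z)$ for $z\in W$, where $\Delta$ is a $C^1$ field of tangent subspaces on $N$. Both $N$ and $\Delta$ are definable in $\mathbb R_{\rm an}$. See [16], Main Theorem and Corollary 1.

(T2) Let $(G_a)$ be a tame family of nonempty compact subsets of a bounded set. Its closure in the Hausdorff metric is a tame family $(H_b)_{b\in\bar B}$, and $\dim H_b\le\max_a\dim G_a$ [11, 15]. Moreover, $b\mapsto H_b$ can be taken to be a homeomorphism, so that $\bar B$ is compact. Indeed, a separable tame metric space is tamely homeomorphic to a tame set [21].

(T3) A tame family of sets with a $k$-dimensional index set can be covered by $O(\varepsilon^{-k})$ balls of radius $\varepsilon$. Here distance is the measure of the symmetric difference under any fixed Borel p.m. Indeed, by cell decomposition and [2], Theorem 1.1, the family cuts out $O(t^k)$ subsets of any $t$ points. The bound is then Haussler's packing lemma; see [12] and [17], Section 5.3.

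2.4. *Tame measures and models.* A nonzero finite measure is *tame* if it is the image of $f(x)\,dx$ under a map $T:\mathbb R^n\to\mathbb R^d$, with $f\ge0$ and $T$ tame. Point masses and finite sums of tame measures are tame. By cell decomposition, so are measures with an integrable tame density with respect to surface measure on a tame set.

A *tame model* $\{P_a:a\in A\}$ is given by a tame set $A$ and tame maps $f:A\times\mathbb R^n\to[0,\infty)$ and $T:A\times\mathbb R^n\to\mathbb R^d$ with $0<\int f(a,x)\,dx<\infty$. The p.m. $P_a$ is the normalized image of $f(a,x)\,dx$ under $T(a,\cdot)$. The normalizing constant is not required to be a tame function of $a$.

If $\mu$ and $\Xi$ are tame, then $\mathcal E_\Xi$ is a tame model. Lemma 4 below shows that $\Theta$ is tame whenever $\mu$ is, so full families are included.

Measures with countably infinite support are not tame. If such a support is closed and discrete, however, weak and variation convergence coincide and [8] applies.

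**3. Main results.** The first theorem concerns general models. Recall that a continuous map is *proper* if preimages of compact sets are compact.

THEOREM 1. *Let $\mathcal S=\{P_a:a\in A\}$ be a tame model, with $\dim A=m\ge1$.*

(i) *There are a tame model $\{R_b:b\in B\}$ and a tame map $\beta:A\to B$ with $R_{\beta(a)}=P_a$ such that $b\mapsto R_b$ is a continuous proper map of $B$ onto $\mathrm{cl}_w(\mathcal S)$. The set $B$ is bounded, $\beta(A)$ is dense in it, and*
$$\dim B\le m,\qquad\dim(B\setminus\beta(A))\le m-1.$$

(ii) *In the metric $\rho$, the set $\mathrm{cl}_w(\mathcal S)$ can be covered by $O(\varepsilon^{-m})$ balls of radius $\varepsilon$, and $\mathrm{cl}_w(\mathcal S)\setminus\mathcal S$ by $O(\varepsilon^{-(m-1)})$ such balls.*

(iii) *If $a(t)$, $t\ge1$, is a tame curve in $A$ and the p.m.'s $P_{a(t)}$ are tight, they converge as $t\to\infty$. Every member of $\mathrm{cl}_w(\mathcal S)$ is a limit of this kind.*

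The proof occupies Sections 4 and 5. The parametrization in (i) need not be injective, just as the given one need not be.

COROLLARY 1. *Let $\mu$ be tame, and let $H:\mathbb R^d\to[0,\infty)$ be tame with bounded sublevel sets. Then the Gibbs p.m.'s proportional to $e^{-tH}\mu$ converge as $t\to\infty$, and the limit is tame.*

PROOF. The probability of $\{H>r\}$ is nonincreasing in $t\ge0$, which gives tightness. Apply Theorem 1. □

THEOREM 2. *Let $\Xi\subseteq\Theta$ be convex, of dimension $m\ge1$.*

(i) *For any $\mu$, the closure $\mathrm{cl}_w(\mathcal E_\Xi)$ is the union of $\mathcal E_{\mathrm{cl}(\Xi)\cap\Theta}$ and the boundary components. Each boundary component is a canonically convex exponential family on a proper exposed face of $\mathrm{cs}(\mu)$.*

(ii) *Let $\mu$ and $\Xi$ be tame, and let $\{R_b:b\in B\}$ be the model given by Theorem 1 for $\mathcal E_\Xi$. Every boundary component has dimension less than $m$. Those of dimension $k$ are exactly the sets*
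$$\{R_b:b\in B_c\},\qquad c\in C_k,$$
*where $(B_c)_{c\in C_k}$ is a tame, possibly empty, family of subsets of $B$ and*
$$\dim C_k\le m-1-k.\tag{1}$$

PROOF. (i) The union lies in the closure by (E2) and the definitions. By (E1), a member $P$ of the closure outside $\mathcal E_{\mathrm{cl}(\Xi)\cap\Theta}$ is a limit of $Q_{\vartheta_i}$ with $\vartheta_i\in\Xi$ and $\|\vartheta_i\|\to\infty$. Pass to a subsequence along which the sets $\{(\vartheta-\vartheta_i,Q_\vartheta):\vartheta\in\Xi\}$ converge. Its limit family contains $P$, and no further subsequence enlarges it.

Now consider a boundary component with defining sequence $\vartheta_i$. Let $Y$ be the set of limits $\eta$ of the differences $\vartheta_i'-\vartheta_i$ occurring in its definition. Fix a member $\nu$ of the component, with a corresponding $\eta_0\in Y$. By Lemma 1 and the convexity of $\Xi$, the set $Y$ is convex and the component equals
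$$\{\nu^{[\eta-\eta_0]}:\eta\in Y\}.\tag{2}$$
This is a canonically convex family, whose parameter set is the orthogonal projection of $Y-\eta_0$ to $\mathrm{lin}(\nu)$. By (E1), $\nu$ is concentrated on a proper exposed face, and hence so are its tilts.

(ii) Let $V$ be the linear space parallel to $\mathrm{aff}(\Xi)$, and let $\bar B=\mathrm{cl}(B)$. For $\theta\in\mathrm{aff}(\Xi)$ put
$$D_\theta\triangleq\mathrm{cl}\{(\vartheta-\theta,\beta(\vartheta)):\vartheta\in\Xi\}\subseteq V\times\bar B.$$
Let $\mathcal O$ be the family of these sets, and $\mathcal D$ its closure under set convergence. Adding the point at infinity and applying stereographic projection turns set convergence into Hausdorff convergence in a sphere. By (T2), $\mathcal D$ may therefore be identified with a compact tame set. Since $\mathcal O$ is dense in it and has dimension at most $m$,
$$\dim(\mathcal D\setminus\mathcal O)\le m-1.\tag{3}$$
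The group $V$ acts on $\mathcal D$ by translating the first coordinate. The action is tame and continuous, and $\mathcal O$ is one orbit.

For $D\in\mathcal D$ put
$$B_D=\{b\in B:(\eta,b)\in D\text{ for some }\eta\},\qquad \mathcal F(D)=\{R_b:b\in B_D\}.$$
These sets depend only on the orbit of $D$. If $D_{\theta_i}\to D$, then $\mathcal F(D)$ is exactly the set of limits of $Q_{\vartheta_i'}$ with $\vartheta_i'\in\Xi$ and $\vartheta_i'-\theta_i$ convergent. One inclusion follows from the continuity of $b\mapsto R_b$, the other from its properness. The same description holds along every subsequence.

If $D\in\mathcal O$, take $\theta_i$ constant. Then (E1) gives $\mathcal F(D)\subseteq\mathcal E$. If $D\notin\mathcal O$, then $\|\theta_i\|\to\infty$, because $\theta\mapsto D_\theta$ is continuous. In that case a nonempty $\mathcal F(D)$ is a boundary component, defined by any one of the sequences $\vartheta_i'$ above.

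Conversely, the defining sequence of a boundary component has a subsequence with $D_{\vartheta_i}\to D$ for some $D$. The component equals $\mathcal F(D)$. It is disjoint from $\mathcal E$, so $D\notin\mathcal O$. Thus the boundary components are exactly the nonempty sets $\mathcal F(D)$ with $D\in\mathcal D\setminus\mathcal O$.

Let $\mathcal D_k$ consist of those $D\notin\mathcal O$ for which $\mathcal F(D)$ is nonempty and has dimension $k$. The space $\mathrm{lin}(R_b)$ depends tamely on $b$, since a vector $\sigma$ is orthogonal to it exactly when $\langle\sigma,\cdot\rangle$ is $R_b$-almost surely constant. This last condition says that a certain tame set has empty interior. The description of the parameter set of (2) now shows that $\mathcal D_k$ is tame.

Let $D\in\mathcal D_k$, and choose $(\eta,b)\in D$ with $b\in B$. The stabilizer $V_D$ of $D$ is a tame subgroup of $V$, hence a subspace. If $\sigma\in V_D$, then $(\eta+\sigma,b)\in D$, and Lemma 1 gives $R_b^{[\sigma]}=R_b$. So $V_D$ is orthogonal to $\mathrm{lin}(R_b)$. The projection of $V$ to $\mathrm{lin}(R_b)$ has dimension at least $k$ by (2). Therefore the orbit of $D$ has dimension $m-\dim V_D\ge k$.

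Let $C_k$ be a tame set of representatives of the orbits in $\mathcal D_k$. If it is nonempty, then $\dim C_k+k\le\dim\mathcal D_k\le m-1$ by (3). □

For finite supports, the mean parametrizes the closure homeomorphically by the convex support [3]. This remains true for tame measures of compact support in the plane.

COROLLARY 2. *Let $\mu$ be tame with compact support and $\mathrm{lin}(\mu)=\mathbb R^d$. Then $\mathrm{cl}_w(\mathcal E)\setminus\mathcal E$ is a disjoint union of full exponential families based on tame measures. Those of dimension $k$ depend on at most $d-1-k$ parameters, and only finitely many have dimension $d-1$. If $d=2$, taking the mean is a homeomorphism of $\mathrm{cl}_w(\mathcal E)$ onto $\mathrm{cs}(\mu)$.*

PROOF. Tilting is continuous on the p.m.'s on a compact set. Hence the boundary components are full families, and two of them are equal or disjoint. Theorem 2 gives all but the last assertion.

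The mean maps $\mathcal E$ homeomorphically onto the interior of $\mathrm{cs}(\mu)$ [3]. It therefore maps the compact set $\mathrm{cl}_w(\mathcal E)$ continuously onto $\mathrm{cs}(\mu)$. The fiber over $x$ is the intersection, over $r>0$, of the closures of the connected sets of members of $\mathcal E$ with mean within $r$ of $x$. So the fiber is connected.

For $d=2$, the closure consists of point masses and finitely many full families of positive dimension. Each of these families has at most one member with mean $x$. The fiber is thus finite, and hence a single point. □

EXAMPLE 1. Let $\mu$ have density $(1-x)y+xz^2$ on $[0,1]^3$. Its full family is variation closed by [8]. Take $\vartheta=(s,-ct^2,-t)$ with $c>0$ and let $t\to\infty$. Under the truncated exponential laws of rates $ct^2$ and $t$, the means of $y$ and $z^2$ are asymptotic to $1/(ct^2)$ and $2/t^2$. Hence $Q_\vartheta$ converges to the p.m. on the edge $y=z=0$ with density proportional to
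$$e^{sx}(1-x+2cx),\qquad0\le x\le1.$$
Different values of $c$ give disjoint one-dimensional families. Each has a member with mean $(\frac12,0,0)$, so the last assertion of Corollary 2 fails for $d=3$.

EXAMPLE 2. Let $0\le k<d$, and let $\mu$ be uniform on the product of $[0,1]^k$ and the unit ball of $\mathbb R^{d-k}$. For every unit vector $u$, the uniform p.m. on $[0,1]^k\times\{u\}$ generates a boundary component. These components depend on $d-k-1$ parameters, so (1) is sharp for all $m$ and $k$.

The last theorem, proved in Section 6, concerns measures that need not be tame.

THEOREM 3. (i) *Let $K\ne\mathbb R^d$ be a closed convex set with nonempty interior. There is a finite measure $\mu$ with a $C^\infty$ density, positive exactly on the interior of $K$, such that*
$$\mathrm{cl}_w(\mathcal E)=\mathcal E\cup\{P:P(F)=1\text{ for some proper exposed face }F\text{ of }K\}.$$

(ii) *Let $F\subset\mathbb R^d$ be compact and convex, of dimension $d-1\ge1$. Let $\mathcal P_F$ be the set of p.m.'s with convex support $F$, and let $\mathcal A\subseteq\mathcal P_F$ be nonempty. The following are equivalent:*

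(a) *$\mathcal A=\mathrm{cl}_w(\mathcal E)\cap\mathcal P_F$ for some $\mu$ whose convex support is compact and has $F$ as a facet;*

(b) *$\mathcal A$ is closed in $\mathcal P_F$ and invariant under tilting.*

**4. Transport from the unit cube.** The aim of this section is Lemma 4. Its one-dimensional case asks for approximate antiderivatives that depend tamely on parameters. Uniformity in the parameters is obtained by working in an elementary extension.

Let $M$ be a sufficiently saturated proper elementary extension of $\mathcal R$. Fix a cut $p$ in $M$, that is, a complete 1-type over $M$ not realized in $M$. Let $\xi$ realize $p$, and let $\mathbb K$ be the definable closure of $M\cup\{\xi\}$. The elements of $\mathbb K$ are the germs at $p$ of $M$-definable functions of one variable. Thus $\mathbb K$ is an ordered field with a derivation $u\mapsto u'$, whose constants are the elements of $M$. An inequality between germs holds exactly when it holds on some open interval belonging to $p$.

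Write $u\preceq w$ if $|u|\le C|w|$ for some real $C$, and $u\prec w$ if $|u|<\delta|w|$ for every real $\delta>0$. Write $u\asymp w$ if $u\preceq w\preceq u$, and $u\sim w$ if $u-w\prec w$. If $u\asymp w\ne0$, then $u\sim cw$ for some real $c$. Finally, $u^\dagger\triangleq u'/u$.

LEMMA 2. *For each $f\in\mathbb K$ there is an integer $r$ with the following property. Any nonzero elements $u_0,\dots,u_r$ of the field $M(f,f',f'',\dots)$ satisfy $c\prod u_i^{n_i}\asymp1$ for some $c\in M$ and some integers $n_i$ that are not all zero.*

PROOF. Write $f=h(e)$, where $h:\mathbb R^q\to\mathbb R$ is tame and $e=(c_1,\dots,c_{q-1},\xi)$, with the $c_i\in M$ independent in the sense of definable closure. Then $e$ is independent as well. Say that a tame set contains $e$ if its extension to $\mathbb K$ does. By independence, every such set has an open tame subset containing $e$.

Apply (T1) to the graph of $h$. This gives an open tame set $U$ containing $e$ and a tame $C^1$ map
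$$z:U\to S\cap W\subseteq\mathbb R^r,\qquad z(x)=(x,h(x),\dots),$$
where $S\cap W$ projects into the graph of $h$.

Among the analytic cells $C\subseteq S\cap N$ that are definable in $\mathbb R_{\rm an}$ and contain $z(e)$, choose one of least dimension. Shrink $U$ so that $z(U)\subseteq C$. At $z(x)$, the vector $\partial_qz(x)$ is tangent to $C$, belongs to $\Delta$, and has first $q$ coordinates $(0,\dots,0,1)$. By definable choice and analytic cell decomposition, $C$ and $U$ can be shrunk so that $C$ carries an analytic vector field $X$, definable in $\mathbb R_{\rm an}$, with the same three properties. Minimality ensures that the smaller cell is open in the original one.

An integral curve of $X$ starting in $C\cap W$ stays in $W$ for a short time. To see this, extend $X$ locally to $N$ and project it onto $\Delta$. The resulting field is $C^1$, so its integral curves are unique. It is tangent to $W$, so it has an integral curve in $W$ through the starting point.

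The integral curve through $z(x)$ thus lies locally in $S\cap W$. Its first $q$ coordinates move with unit speed in the $q$th direction, and its next coordinate $y$ is the value of $h$. Consequently
$$\partial_q^jh(x)=(X^jy)(z(x)),\qquad x\in U,\ j\ge0.$$
Each $X^jy$ is definable in $\mathbb R_{\rm an}$. So all derivatives of $f$ lie in the field $L$ generated over $M$ by the $r$ coordinates of $z(e)$ under functions definable in $\mathbb R_{\rm an}$.

Let $v$ be the valuation with ring $\{u:u\preceq1\}$. The Wilkie inequality for polynomially bounded structures ([9], Section 5) states that, for an extension with $r$ generators, $v(L^\times)/v(M^\times)$ has dimension at most $r$ over the field of exponents. That field is $\mathbb Q$ here, and the assertion follows. □

LEMMA 3. *For every nonzero $f\in\mathbb K$ there is $F\in\mathbb K$ with $F'\sim f$.*

PROOF. Call $u\ne0$ *wide* if $u\asymp c$ holds for no $c\in M$. Then $u^\dagger\ne0$. We first show that
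$$u\text{ wide},\quad w\preceq1\quad\Longrightarrow\quad w'\prec u^\dagger.\tag{4}$$
Otherwise $|w|\le C$ and $|w'|\ge\delta|u^\dagger|>0$ on some interval $I$ belonging to $p$, with real $C,\delta>0$. By Cauchy's mean value theorem, $\ln|u|$ varies by at most $2C/\delta$ on $I$. Then $u\asymp u(t)$ for any fixed $t\in I$, a contradiction.

Next,
$$u,w\text{ wide},\quad w^\dagger\prec u^\dagger\quad\Longrightarrow\quad(w^\dagger/u^\dagger)^\dagger\prec u^\dagger.\tag{5}$$
Indeed, (4) gives $(w^\dagger/u^\dagger)'\prec w^\dagger$, and one divides by $w^\dagger/u^\dagger$.

Put $f_0=f$. As long as $f_k$ is wide, put $g_k=f_k^\dagger$ and $f_{k+1}=f/g_k$. If $f_0$ is not wide, then $f\sim c$ for some $c\in M$, and $F=c\xi$ works. If $f_{k+1}$ is the first term that is not wide, then $f\sim cg_k$ for some $c\in M$, and $F=c\ln|f_k|$ works.

Suppose then that all $f_k$ are wide. Since $f_{k+1}'=f\,g_{k+1}/g_k$, it suffices to find $k$ with $g_{k+1}\asymp g_k$ and to take a real multiple of $f_{k+1}$.

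With $r$ from Lemma 2, it is impossible that $g_0\succ g_1\succ\dots\succ g_r$. For some nontrivial product $w=c\prod_{i\le r}f_i^{n_i}$ satisfies $w\asymp1$. If $j$ is the least index with $n_j\ne0$, we would have $w'\asymp\sum n_ig_i\asymp g_j$, contrary to (4).

Hence $g_k\preceq g_{k+1}$ for some $k$. If $g_k\asymp g_{k+1}$, we are done. If $g_k\prec g_{k+1}$, then $f_{k+2}/f_{k+1}=g_k/g_{k+1}$ and (5) give
$$g_{k+2}-g_{k+1}=(g_k/g_{k+1})^\dagger\prec g_{k+1}.$$
Thus $g_{k+2}\asymp g_{k+1}$. □

LEMMA 4. *Let $f:A\times\mathbb R^n\to[0,\infty)$ be tame and let $\varepsilon>0$. There are a tame function $g$ and a tame map $\varphi:A\times(0,1)^n\to\mathbb R^n$ such that:*

(i) *$e^{-\varepsilon}f\le g\le e^\varepsilon f$;*

(ii) *the function $G(a)=\int g(a,x)\,dx$, with values in $[0,\infty]$, is tame;*

(iii) *if $0<G(a)<\infty$, then $\varphi(a,\cdot)$ maps Lebesgue measure on $(0,1)^n$ to $g(a,x)\,dx/G(a)$.*

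PROOF. Let $n=1$, and let $a$ belong to the extension of $A$ to $M$. By Lemma 3, every cut contains an interval on which some $M$-definable differentiable function $F$ satisfies
$$e^{-\varepsilon}f(a,x)\le F'(x)\le e^\varepsilon f(a,x).\tag{6}$$
If the germ of $f(a,\cdot)$ is zero, take $F=0$. The space of 1-types over $M$ is compact, so finitely many of these intervals cover all but finitely many points of $M$. Patching gives one function $F$ that satisfies (6) outside a finite set.

This function has the form $\Phi(c,\cdot)$, with $\Phi$ tame and $c$ a tuple in $M$. For fixed $\Phi$, the existence of such a $c$ is a first-order condition on $a$, because a definable subset of the line is finite exactly when its interior is empty. By saturation, finitely many $\Phi$ suffice for all $a$. This statement transfers to the reals. Definable choice then gives a tame $F(a,x)$ such that, for each real $a\in A$, the derivative $\partial_xF(a,x)$ satisfies (6) outside a finite set.

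Put $g=\partial_xF$ where this derivative exists and satisfies (6), and $g=f$ elsewhere. By cell decomposition, the line splits into a bounded number of points and intervals, with endpoints tame in $a$, such that $F(a,\cdot)$ is $C^1$ with derivative $g(a,\cdot)$ on each interval. So $\int_{-\infty}^tg(a,x)\,dx$ is a finite sum of differences of one-sided limits of $F$, and is tame in $(a,t)$. This gives (ii), and the quantile function gives (iii).

For $n>1$ we use induction and successive quantile transforms, as in [18]. Write $x=(y,t)$ with $t\in\mathbb R$. The case $n=1$, with parameters $(a,y)$ and accuracy $\varepsilon/2$, gives $g_1,G_1,\varphi_1$. The set of $a$ for which $\{y:G_1(a,y)=\infty\}$ has nonempty interior is tame. For these $a$ take $g=g_1$, so that $G=\infty$.

For the remaining $a$, the function $G_1(a,\cdot)$ is finite almost everywhere. Replace its infinite values by zero and apply the induction hypothesis with accuracy $\varepsilon/2$, obtaining $g_2,G_2,\varphi_2$. Put $g=g_1g_2/G_1$ where $0<G_1<\infty$, and $g=g_1$ elsewhere. Then (i) holds, and $\int g\,dt=g_2$ for almost all $y$, so $G=G_2$. Assertion (iii) holds with
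$$\varphi(a,u,s)=(y,\varphi_1(a,y,s)),\qquad y=\varphi_2(a,u).\qquad\square$$

**5. Proof of Theorem 1.** Let $U=(0,1)^n$. The next lemma converts convergence of graphs into convergence of functions.

LEMMA 5. *Let $(h_a)_{a\in A}$ be a tame family of maps from $U$ to a compact tame set $Y$. There are a compact tame set $\bar B$, a tame map $\beta:A\to\bar B$ with dense image, and a tame family $(\bar h_b)_{b\in\bar B}$ of maps from $U$ to $Y$ such that $\bar h_{\beta(a)}=h_a$ almost everywhere and $b\mapsto\bar h_b$ is continuous in $L^1(U)$.*

PROOF. Apply (T2) to the closures $G_a$ of the graphs of $h_a$, and define $\beta$ by $H_{\beta(a)}=G_a$. Each $H_b$ projects onto $\mathrm{cl}(U)$, because each $G_a$ does. Let $\bar h_b(u)$ be the lexicographically least point in the fiber of $H_b$ over $u$. We claim that
$$\beta(a_i)\to b\quad\Longrightarrow\quad h_{a_i}\to\bar h_b\text{ almost everywhere}.\tag{7}$$
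Every cluster point of $h_{a_i}(u)$ lies in the fiber of $H_b$ over $u$. So it is enough to show that almost all fibers are singletons.

For a coordinate $j$ and a rational $r$, let $Z_i^{j,r}$ be the union of the boundaries of $U$ and of $\{u\in U:h^j_{a_i}(u)<r\}$. These compact sets belong to a tame family of sets of dimension less than $n$. Along a diagonal subsequence they converge for every $j$ and $r$. By (T2) the limits are null sets.

Let $u\in U$ lie in none of these limits, and fix $j$ and $r$. Some ball around $u$ misses $Z_i^{j,r}$ for all large $i$ in the subsequence. For each such $i$, either $h^j_{a_i}<r$ on the whole ball or $h^j_{a_i}\ge r$ on the whole ball. Hence the fiber of $H_b$ over $u$ cannot contain points $y,y'$ with $y_j<r<y'_j$. This proves (7).

Constant sequences in (7) give $\bar h_{\beta(a)}=h_a$ almost everywhere. By boundedness, the convergence in (7) holds also in $L^1$. If $b_i\to b$, we can therefore choose $a_i$ with $\|\beta(a_i)-b_i\|<1/i$ and $\|h_{a_i}-\bar h_{b_i}\|_1<1/i$. Another application of (7) gives $\bar h_{b_i}\to\bar h_b$ in $L^1$. □

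PROOF OF THEOREM 1. (i) Apply Lemma 4 with $\varepsilon=\ln2$. For $u\in U$ put
$$k_a(u)=\kappa\bigl(T(a,\varphi(a,u))\bigr),\qquad w_a(u)=\frac{f(a,\varphi(a,u))}{g(a,\varphi(a,u))},$$
with $0/0=1$. Then $\frac12\le w_a\le2$, and the image of $P_a$ under $\kappa$ is the normalized image of $w_a(u)\,du$ under $k_a$.

Apply Lemma 5 to $h_a=(k_a,w_a)$, with $Y$ the product of the closed unit ball and $[\frac12,2]$. Write $\bar h_b=(\bar k_b,\bar w_b)$. Let $\bar R_b$ be the normalized image of $\bar w_b(u)\,du$ under $\bar k_b$, a p.m. on the closed ball. The bounds on $\bar w_b$ give
$$\Bigl|\int\psi\,d\bar R_b-\int\psi\,d\bar R_c\Bigr|\le C\|\bar h_b-\bar h_c\|_1\tag{8}$$
for all 1-Lipschitz $\psi$ with $\psi(0)=0$, where $C$ does not depend on $b,c,\psi$. Thus $b\mapsto\bar R_b$ is continuous on $\bar B$.

Let $B$ be the set of $b$ for which $\bar R_b$ is concentrated on the open ball. This means that $\{u:\|\bar k_b(u)\|=1\}$ has empty interior, so $B$ is tame. It contains $\beta(A)$. For $b\in B$ let $R_b$ be the image of $\bar R_b$ under $\kappa^{-1}$. These p.m.'s form a tame model, depend continuously on $b$, and satisfy $R_{\beta(a)}=P_a$. They belong to $\mathrm{cl}_w(\mathcal S)$ because $\beta(A)$ is dense.

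Suppose $R_{b_i}\to P$, and let $b$ be any cluster point of $b_i$ in the compact set $\bar B$. Then $\bar R_b$ is the image of $P$ under $\kappa$, so $b\in B$ and $R_b=P$. This proves that the map is proper and onto $\mathrm{cl}_w(\mathcal S)$. The dimension bounds follow from $\dim\beta(A)\le m$ and $B\subseteq\mathrm{cl}(\beta(A))$.

(ii) Consider the tame family of sets
$$\{(j,u,r):-1\le r\le\bar h_b^j(u)\}\subseteq\{1,\dots,d+1\}\times U\times[-1,2].$$
The measure of the symmetric difference of the sets with indices $b$ and $c$ is $\sum_j\|\bar h^j_b-\bar h^j_c\|_1$. By (8), a constant multiple of this sum bounds $\rho(R_b,R_c)$. Apply (T3) with the index sets $B$ and $B\setminus\beta(A)$.

(iii) The bounded tame curve $\beta(a(t))$ has a limit $b\in\bar B$, and $\bar R_{\beta(a(t))}\to\bar R_b$. Tightness implies $b\in B$, so $P_{a(t)}\to R_b$. Conversely, for $b\in B$, definable choice gives a tame curve with $\|\beta(a(t))-b\|<1/t$. □

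**6. Weak closures without tameness.** Both parts of Theorem 3 are proved by placing thin layers of mass closer and closer to a face.

PROOF OF THEOREM 3(i). The inclusion $\subseteq$ holds by (E1) for any $\mu$ with convex support $K$.

By separability, there are finitely supported p.m.'s $P_j$, each on a proper exposed face of $K$, such that every p.m. on a proper exposed face is a cluster point of the sequence $P_j$. Let $\tau_j$ be an outer unit normal exposing the face of $P_j$, and put
$$\ell_j(x)=\max_{y\in K}\langle\tau_j,y\rangle-\langle\tau_j,x\rangle.$$
This function is nonnegative on $K$ and positive in its interior. Choose also smooth functions $\chi_j\ge0$, with compact supports in the interior of $K$, whose positivity sets cover that interior.

We construct increasing measures $\mu_j$ with smooth densities and compact supports in the interior of $K$, starting from $\mu_0=0$. Given $\mu_{j-1}$, add a small positive multiple of $\chi_j(x)\,dx$ and call the result $\mu'$. There is $r>0$ with $\ell_j\ge r$ on the support of $\mu'$.

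Let $X$ have law $P_j$. Let $Y$ be independent of $X$, with a smooth density supported in a closed ball in the interior of $K$. Let $\lambda$ be the law of $(1-s)X+sY$, where $0<s<1$. Since $\ell_j((1-s)X+sY)=s\ell_j(Y)$, tilting $\lambda$ in the direction $\tau_j$ only reweights $Y$. For small $s$ we therefore have $\ell_j\le r/2$ on the support of $\lambda$, and $\rho(\lambda^{[t\tau_j]},P_j)<1/j$ for all $t$.

Put $\mu_j=\mu'+c\lambda$ with small $c>0$. As $t\to\infty$, the share of $\mu'$ in $\mu_j^{[t\tau_j]}$ is $O(e^{-tr/2})$. Hence there is $t_j>0$ with
$$\rho(\mu_j^{[t_j\tau_j]},P_j)<2/j.$$
Since $e^{-t_j\ell_j}\le1$ on $K$, there is $\delta_j>0$ such that this distance stays below $3/j$ when any measure on $K$ of mass at most $\delta_j$ is added to $\mu_j$.

At stage $j$, take the two added multiples so small that the added density has $C^j$ norm at most $2^{-j}$ and mass at most $2^{-j}\min(1,\delta_1,\dots,\delta_{j-1})$. Then $\mu=\lim\mu_j$ is finite and has a smooth density, positive exactly on the interior of $K$. It satisfies $\rho(Q_{t_j\tau_j},P_j)<3/j$ for all $j$, which gives the inclusion $\supseteq$. □

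PROOF OF THEOREM 3(ii). Tilting is continuous on the p.m.'s on a compact set and preserves $\mathcal E$. So (a) implies (b).

Assume (b). Write points as $(x,y)\in\mathbb R^{d-1}\times\mathbb R$, with coordinates chosen so that $F$ lies in $\{y=0\}$ and contains a $(d-1)$-dimensional ball of radius $3r>0$ around the origin. Every p.m. in $\mathcal P_F$ has a tilt with mean zero. Let $\mathcal A_0$ be the set of members of $\mathcal A$ with mean zero.

Let $\mathcal C$ consist of the images of the members of $\mathrm{cl}_w(\mathcal A_0)$ under the maps $x\mapsto sx$, $0\le s\le1$. This set is compact and connected, and its members have mean zero. Images with $s<1$ are not in $\mathcal P_F$, so
$$\mathcal C\cap\mathcal P_F=\mathcal A_0.\tag{9}$$
By concatenating finer and finer chains through $\mathcal C$, choose $\nu_j\in\mathcal C$ with $\rho(\nu_j,\nu_{j+1})\to0$ and with cluster set $\mathcal C$. Regard the $\nu_j$ as p.m.'s on $\mathbb R^{d-1}$ and put
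$$\mu=\sum_{j\ge1}e^{-j^2}\,\nu_j\otimes\delta_{1/j},$$
where $\delta_{1/j}$ is the point mass at $1/j$. The support of $\mu$ lies in $F\times[0,1]$ and contains the supports of the members of $\mathcal A_0$. So $F$ is a facet of $\mathrm{cs}(\mu)$.

Under $Q_{(0,-t)}$ with $t>0$, layer $j$ has weight proportional to $e^{-q_t(j)}$, where $q_t(z)=z^2+t/z$. Let $j(t)$ minimize $q_t$ over the positive integers. Since $q_t''\ge2$,
$$q_t(j(t)\pm k)-q_t(j(t))\ge k(k-1)$$
whenever $k\ge0$ and $j(t)\pm k\ge1$. The distance of the layer index from $j(t)$ is therefore tight, uniformly in $t$. As $j(t)\to\infty$ and $\rho(\nu_j,\nu_{j+1})\to0$, it follows that $\rho(Q_{(0,-t)},\nu_{j(t)})\to0$ as $t\to\infty$.

Since $j(2i^3)=i$, the cluster set of $Q_{(0,-t)}$ is exactly $\mathcal C$. Thus $\mathcal A_0\subseteq\mathrm{cl}_w(\mathcal E)$, and tilting gives $\mathcal A\subseteq\mathrm{cl}_w(\mathcal E)$.

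Conversely, suppose $Q_{(\sigma_i,-t_i)}\to P\in\mathcal P_F$. Each $\nu_j$ has mean zero, so $\int e^{\langle\sigma,x\rangle}d\nu_j\ge1$. Applying this in each layer gives
$$Q_{(\sigma,-t)}\{\langle\sigma,x\rangle\le-r\|\sigma\|\}\le e^{-r\|\sigma\|}.$$
If $\|\sigma_i\|\to\infty$ and $\sigma_i/\|\sigma_i\|\to\tau$ along a subsequence, this would imply $P\{\langle\tau,x\rangle<-2r\}=0$, contrary to $\mathrm{cs}(P)=F$. So we may assume $\sigma_i\to\sigma$, and then $Q_{(0,-t_i)}\to P^{[(-\sigma,0)]}$.

The weight of the first layer under $Q_{(0,-t)}$ is bounded away from zero when $t$ is bounded above. Hence $t_i\to\infty$, and $P^{[(-\sigma,0)]}$ belongs to $\mathcal C\cap\mathcal P_F$. By (9) and invariance under tilting, $P\in\mathcal A$. □
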